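# Circular semi-quantum secret sharing with constant efficiency using only qubit reordering

Claude

*Autonomous unpublished manuscript*

**Abstract:** In semi-quantum secret sharing (SQSS), a quantum dealer shares a secret among classical agents. The circular protocols of Ye and Ye serve two agents, require them to prepare qubits, have qubit efficiency at most 1/3, and were analyzed only against particular attacks. This paper gives a circular single-qubit protocol for any number $n$ of agents in the same ideal-qubit model. It has three features: (1) the agents only permute groups of three qubits; (2) it has a composable finite-size security proof against coherent attacks by any $n-1$ agents and an eavesdropper; and (3) its noiseless efficiency approaches $(\log_2 3)/3\approx0.528$ for every $n$, and it tolerates an end-to-end error rate of 6.6%. Two upper bounds show that the existing ways of using reordering cannot match this. If the routes of the qubits are published, the efficiency is asymptotically at most $1/n$. If three or more agents only shuffle the whole sequence uniformly and disclose a vanishing fraction of the positions, the secure efficiency tends to zero.

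## 1 Introduction

Quantum secret sharing (QSS) lets a dealer distribute a secret which her agents can read only together. In 1999, Hillery *et al.* [1] realized it with GHZ states, and Karlsson *et al.* [2] showed that the order of the announcements matters when an agent cheats. In 2005, Schmid *et al.* [3] let a single qubit collect a phase from each party in turn. Kogias *et al.* [4] and Walk and Eisert [5] proved security against dishonest agents by testing each agent against all the others. A recent experiment [6] follows this approach. All these protocols need quantum agents.

In 2007, Boyer *et al.* [7] introduced the classical party, who may only forward qubits, reorder them, and measure or prepare them in the $Z$ basis. Krawec [8] later bounded the key rate of their semi-quantum key distribution (SQKD) protocol. In 2010, Li *et al.* [9] gave the first SQSS protocols, and multiparty versions followed [10,12]. Ye and Ye [11] gave two circular single-particle protocols for two agents, the second of which needs no measurement by the agents. In 2023, Xing *et al.* [13] proposed another single-particle protocol, which Gao [14] broke by collusion.

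The closest works use secret permutations as shares. In 2024, Xin *et al.* [15] proposed a protocol whose agents only reorder multilevel particles, and claimed an asymptotic efficiency of 100%. In 2025, Younes *et al.* [16] proposed a mediated qubit protocol with efficiency below 1/4, whose agents measure and reorder. Both were analyzed against lists of particular attacks. One can also run SQKD with each agent separately, but this divides the efficiency by $n$. To our knowledge, no SQSS protocol has been proved secure against general attacks at an efficiency independent of $n$.

In this paper, we construct such a protocol, and we prove that neither published orders nor uniform shuffles can give one. Several ingredients are known. The shares add up along the ring as in Ref.[3], and the tests are organized as in Refs.[2,4,5]. Permuted three-photon states were used for key distribution in Ref.[17], and the limited distinguishability of permutations of qubits was studied in Ref.[18]. We use the phase-error method [19,21], with an estimate based on a linear dependence, in the spirit of Ref.[20]. The new parts are the protocol, the inequality of Lemma 1 with the security theorem built on it, and the two upper bounds.

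Sect.2.1 describes the protocol and proves its security and efficiency. Sect.2.2 proves the upper bounds. Sect.3 contains the discussion and conclusion.

## 2 Circular SQSS based on reordering

Quantum Alice wants to share a key among classical Bob$_1,\dots,$Bob$_n$, where $n\ge2$. Classical messages are public and authenticated, and no other secrets are shared in advance. The *qubit efficiency* is the key length divided by the number of qubits which Alice sends out or the agents prepare.

We write $\log$ for $\log_2$, $h$ for the binary entropy, and $h_3(x)=h(x)+x$. For $x\le2/3$, a Hamming ball of radius $xm$ in $\mathbb Z_3^m$ has at most $2^{mh_3(x)}$ elements.

Let $E$ be the final system, including the transcript, of a coalition of Eve and any $n-1$ agents. Let $K_A$ be Alice's $\ell$-bit key, and let $\rho_{K_AE}$ be the subnormalized state in which she accepts. A protocol is *$\varepsilon$-secret* if, for every such coalition and every attack,

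$$\tfrac12\left\|\rho_{K_AE}-2^{-\ell}I\otimes\rho_E\right\|_1\le\varepsilon. \tag{1}$$

This is the composable criterion of Refs.[5,6]. A protocol is *$\varepsilon$-correct* if, with honest agents and any Eve, the probability that Alice accepts and the agents together fail to recover $K_A$ is at most $\varepsilon$.

### 2.1 The circular SQSS protocol requiring neither measurement nor preparation by classical parties

As in Ref.[7], each particle entering an honest party's device is exactly one qubit. Its state may be chosen by the adversary.

The qubits are grouped into *cells* of three, with positions labeled by $\mathbb Z_3$. For a permutation $\pi$, the unitary $U_\pi$ moves the qubit at position $i$ to position $\pi(i)$, and $\pi(x)$ is the correspondingly permuted string. An agent has two kinds of operation, each with an index $k\in\mathbb Z_3$:

- SHIFT: $r_k(i)=i+k$;
- SWAP: $s_k(i)=k-i$, which exchanges two qubits.

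Every three-bit string has two equal bits, and exchanging them pairs each SHIFT with a SWAP that has the same effect on the string. Hence

$$\sum_kU_{r_k}=\sum_kU_{s_k}. \tag{2}$$

The security rests on this identity. Finally, $|b,i\rangle$ denotes the $Z$-basis state with bit $b$ at position $i$ and $1-b$ at the other two positions.

**A. Protocol description**

The parameters are positive integers $N,m,t,z,\ell$, probabilities $0<p<1$ and $0<q\le1/2$, and thresholds $\tau,\delta,\nu>0$ with $\delta+\nu\le2/3$.

**Step 1:** Alice secretly labels $N$ cells independently. With probability $1-p$, a cell is a key cell, which she prepares in a uniformly random state $|b,i\rangle$. Otherwise it is a test cell. For a test cell she picks uniformly an agent to whom it is assigned, a basis $Z$ or $X$, and a string $x\in\{0,1\}^3$, and she prepares $x$ in that basis. She sends the cells to Bob$_1$.

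**Step 2:** Each agent permutes every cell independently, choosing each SHIFT with probability $(1-q)/3$ and each SWAP with probability $q/3$. He passes the cells on, and Bob$_n$ returns them to Alice.

**Step 3:** Alice measures each cell in its preparation basis and obtains a string $y$. She announces nothing until she has received all cells and every agent has confirmed that he has finished Step 2.

**Step 4:** Alice announces the test cells and the agents to whom they are assigned. Each agent announces his permutations on the test cells assigned to the other agents. After Alice confirms that she has all these announcements, each agent announces his permutations on his own test cells.

**Step 5:** For each test cell of Bob$_u$, Alice composes the announced permutations into $\pi$. If the event in Table 1 occurs, she records a penalty. The penalty is the listed weight divided by $p(1-q)/(2n)$ for a SHIFT, and by $pq/(2n)$ for a SWAP. She aborts if the total penalty on any agent's test cells exceeds $\tau N$. Each penalty is at most $B=19n/(pq)$.

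Table 1  Checks on a test cell assigned to Bob$_u$

| Case | Bob$_u$ | Basis | Event | Weight |
|---|---|---|---|---|
| ① | SHIFT | $Z$ | $y\ne\pi(x)$, and $y$ has the Hamming weight of $x$ | 28/3 |
| ② | SWAP | $Z$ | $y\ne\pi(x)$, and $y$ has the Hamming weight of $x$ | 8 |
| ③ | SHIFT | $X$ | $y\ne\pi(x)$, or another agent announced a SWAP | 4/3 |
| ④ | SWAP | $X$ | $y$ and $\pi(x)$ differ in exactly two positions | 4 |

**Step 6:** A key cell prepared as $|b,i\rangle$ is *conclusive* if it is found in $|b,i+\kappa\rangle$ for some $\kappa\in\mathbb Z_3$. Alice announces the positions of the first $m$ conclusive cells, and aborts if there are fewer. Their values $\kappa$ form her raw key $\boldsymbol\kappa$. The share $K_j$ of Bob$_j$ is the list of his indices $k$ on these cells. Apart from noise and SWAPs,

$$\boldsymbol\kappa=K_1+\dots+K_n\pmod3. \tag{3}$$

Alice draws $t$ of the $m$ positions uniformly and independently, and all parties publish their trits there. She aborts if Eq.(3) fails on more than $\delta t$ draws.

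**Step 7:** Alice publishes a uniformly random $z\times m$ matrix over $\mathbb Z_3$ and the resulting syndrome of $\boldsymbol\kappa$. She also publishes a random two-universal hash function, whose $\ell$-bit value on $\boldsymbol\kappa$ is $K_A$. She uses $K_A$ as a one-time pad for her secret. To recover $K_A$, the agents add their shares, find a string with the published syndrome within distance $(\delta+\nu)m$ of the sum, and hash it.

**B. Security analysis**

Let Bob$_u$ be honest, and let the coalition control all other agents and all quantum channels. The first two attacks below only illustrate the checks. Theorem 1 covers every attack.

**(1) Measure-resend attack**

By measuring in $Z$ before and after Bob$_u$, the coalition learns his SHIFT on a key cell. However, Alice's $X$ outcomes become uniform, so the event of Case ③ has probability at least 7/8.

**(2) Intercept-resend attack**

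The coalition may store Alice's cell, send $|100\rangle$ to Bob$_u$, find the 1 at position $k$, and apply $r_k$ to the stored cell. This would be undetectable if he used only SHIFTs. But $r_k(0)=s_k(0)$, so the probe does not reveal a SWAP, and the event of Case ② has probability 1/2.

**(3) General coherent attack**

The coalition may now act jointly on all cells, keep a quantum memory, and choose its announcements by measuring this memory after the test cells are known.

***Theorem 1.*** *Let $\varepsilon,\mu\in(0,1)$, $L=\ln(32/\varepsilon^2)$ and*

$$W=\frac{\tau N+BL/\mu}{1-\mu}+qN+\sqrt{NL/2}. \tag{4}$$

*The protocol is $\varepsilon$-secret if $W\le2m/3$ and*

$$\ell\le(m-z-2t)\log3-m\,h_3(W/m)-2\log(1/\varepsilon). \tag{5}$$

*It is $\varepsilon$-correct if $e^{-2t\nu^2}\le\varepsilon$ and $z\log3\ge m\,h_3(\delta+\nu)+\log(1/\varepsilon)$.*

The proof needs an inequality for a single cell. Call a family $\Phi=(\Phi_\pi)$ of six operators on three qubits *admissible* if

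$$\sum_k\Phi_{r_k}=\sum_k\Phi_{s_k}. \tag{6}$$

No normalization is assumed. Write $\mathbb E$ for a uniform average and $\operatorname{Var}f=\mathbb E|f-\mathbb Ef|^2$. Put

$$a_\pi(b,i,d)=\langle b,\pi(i)+d|\Phi_\pi|b,i\rangle,\qquad
\Delta(\Phi)=\sum_{d\in\mathbb Z_3}\mathbb E_{b,i}\operatorname{Var}_k a_{r_k}(b,i,d). \tag{7}$$

For the $j$th case of Table 1, with no other agents present, put

$$e_j=\mathbb E_k\,\mathbb E_{x\in\{0,1\}^3}\sum_y|\langle y|\Phi_\pi|x\rangle|^2 .$$

Here $\pi$ is $r_k$ or $s_k$ and the basis is $Z$ or $X$, as that case prescribes, and the sum runs over the $y$ for which its event occurs. In particular,

$$e_1=\tfrac34\sum_{d\ne0}\mathbb E_{k,b,i}|a_{r_k}(b,i,d)|^2,\qquad
e_2=\tfrac34\sum_{d\ne0}\mathbb E_{k,b,i}|a_{s_k}(b,i,d)|^2. \tag{8}$$

***Lemma 1.*** *Every admissible family satisfies $\Delta(\Phi)\le\frac{28}3e_1+8e_2+\frac43e_3+4e_4$.*

***Proof.*** (i) Expand the error-free $Z$-basis amplitudes as

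$$D_\pi(x)=\langle\pi(x)|\Phi_\pi|x\rangle=\sum_{w\in\{0,1\}^3}c_\pi(w)(-1)^{w\cdot x}.$$

Then $c_\pi(w)=\frac18\operatorname{tr}(Z^wU_\pi^\dagger\Phi_\pi)$, where $Z^w$ is the corresponding product of Pauli operators. Evaluating this trace in the $X$ basis gives $c_\pi(w)=\mathbb E_x\langle\pi(x\oplus w)|\Phi_\pi|x\rangle_X$. By the Cauchy–Schwarz inequality,

$$\mathbb E_k\sum_{w\ne0}|c_{r_k}(w)|^2\le e_3,\qquad \mathbb E_k\sum_{|w|=2}|c_{s_k}(w)|^2\le e_4. \tag{9}$$

(ii) Note that $D_\pi(b,i)=a_\pi(b,i,0)$, and let $\bar D_\pi=\mathbb E_{b,i}D_\pi(b,i)$. The terms of $\Delta$ with $d\ne0$ total at most $\frac43e_1$. The term with $d=0$ equals

$$\operatorname{Var}_k\bar D_{r_k}+\mathbb E_{b,i}\operatorname{Var}_k\big(D_{r_k}(b,i)-\bar D_{r_k}\big),$$

because the cross term averages to zero over $(b,i)$. The pairs $(b,i)$ give six of the eight strings, so Parseval's identity yields

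$$\mathbb E_{b,i}|D_\pi-\bar D_\pi|^2\le\mathbb E_{b,i}|D_\pi-c_\pi(0)|^2\le\tfrac43\sum_{w\ne0}|c_\pi(w)|^2 .$$

Together with Eq.(9), this gives

$$\Delta\le\tfrac43e_1+\tfrac43e_3+\operatorname{Var}_k\bar D_{r_k}. \tag{10}$$

(iii) Take the matrix element of Eq.(6) between $\langle b,i+k|$ and $|b,i\rangle$, and average over $(b,i)$. The result is $\bar D_{r_k}=f_1(k)+f_2(k)-f_3(k)$, where

$$f_1(k)=\mathbb E_{b,i}D_{s_{2i+k}}(b,i),\qquad
f_2(k)=\sum_{d\ne0}\mathbb E_{b,i}\,a_{s_{2i+k-d}}(b,i,d),\qquad
f_3(k)=\sum_{d\ne0}\mathbb E_{b,i}\,a_{r_{k-d}}(b,i,d).$$

By Eq.(8) and the Cauchy–Schwarz inequality, $\mathbb E_k|f_2|^2\le\frac83e_2$ and $\mathbb E_k|f_3|^2\le\frac83e_1$.

(iv) Let $w_i$ be the string of weight two with a 0 at position $i$. Averaging over $b$ removes all $w$ of odd weight, so

$$\mathbb E_bD_\pi(b,i)=C_\pi+2c_\pi(w_i),\qquad C_\pi=c_\pi(0)-\sum_jc_\pi(w_j).$$

The average $\mathbb E_iC_{s_{2i+k}}$ does not depend on $k$, since $i\mapsto2i+k$ is a bijection of $\mathbb Z_3$. Hence $\operatorname{Var}_kf_1\le4\,\mathbb E_{k,i}|c_{s_k}(w_i)|^2\le\frac43e_4$. Therefore

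$$\operatorname{Var}_k\bar D_{r_k}\le3\left(\tfrac43e_4+\tfrac83e_2+\tfrac83e_1\right).$$

Inserting this into Eq.(10) proves the lemma. ∎

***Proof of Theorem 1.*** (i) *Purification.* For each cell, let Alice keep her label $\lambda$ and string $x$ in superposition in a register $A$. Let Bob$_u$ keep his permutation in superposition in a register $R$, which controls $U_\pi$. Let $O$ be the cell that Alice receives. Measuring these registers later reproduces the real protocol. We may assume that both parties receive all cells, since otherwise Alice aborts.

Let $P$ denote the probabilities in Steps 1 and 2, and let $|x\rangle_\lambda$ be the prepared state. After the transmission, the registers $ARO$ of every cell are supported on the space $\mathcal L$ of vectors

$$|\Phi\rangle=\sum_{\lambda,x,\pi}\sqrt{P(\lambda,x)P(\pi)}\;|\lambda,x\rangle_A|\pi\rangle_R\otimes\Phi_\pi|x\rangle_\lambda,\qquad\Phi\text{ admissible}. \tag{11}$$

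Indeed, after the preparation, $A$ is supported on the vectors $\sum\sqrt{P(\lambda,x)}\langle\zeta|x\rangle_\lambda|\lambda,x\rangle$ with $\zeta\in\mathbb C^8$. After the controlled permutation, whatever its input, Eq.(2) shows that $R$ is supported on the vectors $\sum\sqrt{P(\pi)}\gamma_\pi|\pi\rangle$ with $\sum_k\gamma_{r_k}=\sum_k\gamma_{s_k}$. Later operations on other systems do not change these reduced states. The tensor product of two such vectors with any $|\beta\rangle_O$ has the form (11), with $\Phi_\pi=\gamma_\pi|\beta\rangle\langle\zeta|$. From now on, all single-cell measurement operators are compressed to $\mathcal L$.

(ii) *Phase errors.* Consider a virtual experiment which agrees with the protocol on the labels and the test cells. On each key cell, it measures whether the cell is conclusive and whether $R$ holds a SHIFT. A conclusive cell has a trit register $\kappa$ within $AO$ and a trit register $k$ within $R$. Both are measured in the Fourier basis

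$$|\tilde v\rangle=3^{-1/2}\sum_je^{2\pi\mathrm i vj/3}|j\rangle .$$

A *phase error* occurs if the two outcomes do not sum to zero. The subspace without a phase error consists of the vectors invariant under $(k,\kappa)\mapsto(k+1,\kappa+1)$. So the measurement operator $F$ for "conclusive key cell, SHIFT and phase error" satisfies

$$\langle\Phi|F|\Phi\rangle=(1-p)(1-q)\Delta(\Phi).$$

Fix an announcement $g$ of the other agents for a cell. Let $G_g$ be the sum, over the outcomes in which the cell is a test cell of Bob$_u$, of the penalty times the measurement operator. We claim that

$$F\le G_g\quad\text{for every }g. \tag{12}$$

Suppose first that $g$ contains only SHIFTs, composing to $r_v$ before Bob$_u$ and to $r_{v'}$ after him. The family $\Phi'_\pi=U_{r_{v'}}^\dagger\Phi_\pi U_{r_v}^\dagger$ is admissible. Also $\Delta(\Phi')=\Delta(\Phi)$, because the change only relabels $i$ and $d$ in Eq.(7). The divisors in Step 5 cancel the probabilities of the four cases, so $\langle\Phi|G_g|\Phi\rangle$ is the right side of Lemma 1 for $\Phi'$. This gives Eq.(12).

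If $g$ contains a SWAP, the event of Case ③ holds for every outcome. That case alone contributes $\frac16\mathbb E_k\operatorname{tr}(\Phi_{r_k}^\dagger\Phi_{r_k})\ge\Delta(\Phi)$, so Eq.(12) holds again.

(iii) *Counting phase errors.* Let $S$ be the number of cells with outcome $F$, and let $T$ be the total penalty on the test cells of Bob$_u$. Define $\theta$ by $e^\theta-1=(1-e^{-\mu})/B$. Then

$$\theta\ge\frac\mu B\left(1-\frac\mu2\right)^2\ge\frac{\mu(1-\mu)}B.$$

Before its announcements on the test cells of Bob$_u$, the coalition learns one datum $o_c$ about each cell $c$. This datum is "key", or "test of Bob$_u$", or the name of another tested agent together with the permutation of Bob$_u$. Let $\{M_o\}$ be the corresponding single-cell measurement. Given $\mathbf o=(o_c)$, the announcements $\mathbf g=(g_c)$ result from some measurement $\{E_{\mathbf g|\mathbf o}\}$ on the coalition's memory. If $\rho$ is the state after the transmission, then

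$$\big\langle e^{\theta S-\mu T/B}\big\rangle=\sum_{\mathbf o,\mathbf g}\operatorname{tr}\Big[\rho\,\Big(\bigotimes_cJ_{o_c,g_c}\Big)\otimes E_{\mathbf g|\mathbf o}\Big]. \tag{13}$$

Here $J_{o,g}\ge0$ is the sum of the measurement operators of the outcomes compatible with $o$, each multiplied by its factor in $e^{\theta S-\mu T/B}$.

For a key cell, $J_{o,g}=M_o+(e^\theta-1)F$. For a test cell of another agent, $J_{o,g}=M_o$. For a test cell of Bob$_u$, we use $e^{-\mu a}\le1-(1-e^{-\mu})a$ for $a\in[0,1]$, and then Eq.(12):

$$J_{o,g}\le M_o-(e^\theta-1)G_g\le M_o-(e^\theta-1)F .$$

All factors in Eq.(13) are positive, so they may be replaced by these bounds. The bounds do not depend on $g$, and their sum over $o$ is the identity. Summing first over $\mathbf g$ and then over $\mathbf o$ shows that Eq.(13) is at most 1. Markov's inequality now gives

$$\Pr\Big[T\le\tau N,\ S>\frac{\tau N+BL/\mu}{1-\mu}\Big]\le e^{-L}.$$

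By Hoeffding's inequality, Bob$_u$ uses more than $qN+\sqrt{NL/2}$ SWAPs with probability at most $e^{-L}$. Thus the probability of passing Step 5 with more than $W$ phase errors is at most $2e^{-L}=\varepsilon^2/16$.

(iv) *Secrecy.* Let $|\Psi\rangle$ purify the subnormalized state in which Alice has passed Step 5 and announced $m$ cells, before their trit registers are measured. Let $|\Psi'\rangle$ be its projection onto at most $W$ phase errors in these cells. By (iii), $\|\Psi-\Psi'\|\le\varepsilon/4$, so the two states have trace distance at most $\varepsilon/4$. Write

$$|\Psi'\rangle=\sum_{\mathbf v}\ \sum_{\mathbf v':\,|\mathbf v+\mathbf v'|\le W}|\tilde{\mathbf v}\rangle_k|\tilde{\mathbf v}'\rangle_\kappa|\chi_{\mathbf v\mathbf v'}\rangle,$$

where $|\cdot|$ is the Hamming weight. Trace out the registers $k$ and measure $\boldsymbol\kappa$. The inner sum has at most $2^{mh_3(W/m)}$ terms. By the Cauchy–Schwarz inequality, the unnormalized state left with each value of $\boldsymbol\kappa$ is at most

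$$3^{-m}2^{mh_3(W/m)}\sum_{\mathbf v,\mathbf v'}|\chi_{\mathbf v\mathbf v'}\rangle\langle\chi_{\mathbf v\mathbf v'}|.$$

The last sum has trace at most 1. Hence, in $\Psi'$,

$$H_{\min}(\boldsymbol\kappa|E)\ge m\log3-m\,h_3(W/m).$$

Apart from independent randomness, Alice and Bob$_u$ afterwards publish $z+2t$ trits. This lowers the min-entropy by at most $(z+2t)\log3$. The remaining abort decision depends only on public data, so restricting to acceptance cannot lower the min-entropy of the subnormalized state.

The leftover hash lemma [22] states that two-universal hashing to $\ell$ bits leaves trace distance at most $\frac122^{(\ell-H_{\min})/2}$ from a uniform independent key. By Eq.(5), this is at most $\varepsilon/2$. Replacing $\Psi'$ by $\Psi$ in the two terms of Eq.(1) adds at most $\varepsilon/2$.

(v) *Correctness.* If Eq.(3) fails in more than $(\delta+\nu)m$ positions, Hoeffding's inequality shows that Step 6 is passed with probability at most $e^{-2t\nu^2}\le\varepsilon$. Otherwise $\boldsymbol\kappa$ lies in the decoding ball. Another string in the ball has the same syndrome with probability at most $2^{mh_3(\delta+\nu)}3^{-z}\le\varepsilon$. ∎

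**C. Efficiency and noise tolerance**

Theorem 1 assumes nothing about the noise. To evaluate the efficiency, suppose that in an honest run the bits measured by Alice are flipped independently with probability $Q$, in either basis. Independent depolarizing noise on the links has this effect. Put

$$Y=(1-Q)^3+2Q^2(1-Q),\qquad Q_3=\frac{2Q^2(1-Q)}Y,\qquad \Gamma=38Q^2(1-Q)+\tfrac43\big[1-(1-Q)^3\big],$$

$$\eta(Q)=\frac Y3\big[\log3-h_3(\Gamma/Y)-h_3(Q_3)\big]. \tag{14}$$

***Theorem 2.*** *Let $0\le Q\le0.066$. Then $\eta(Q)>0$, and for every $0<\gamma<\eta(Q)$ there is a constant $c$ with the following property. For all $n\ge2$, $\varepsilon\in(0,1)$ and $N\ge cn^2\log(n/\varepsilon)$, the parameters can be chosen so that the protocol is $\varepsilon$-secret and $\varepsilon$-correct, an honest run aborts with probability at most $\varepsilon$, and $\ell/(3N)\ge\eta(Q)-\gamma$. In particular, the noiseless efficiency approaches $\eta(0)=(\log3)/3$.*

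***Proof.*** Both $\Gamma/Y$ and $Q_3$ increase on the given range. At $Q=0.066$ they are below $0.489$ and $0.0099$. The two entropies in Eq.(14) are then below $1.49$ and $0.091$, whose sum is less than $\log3$. So $\eta(Q)>0$.

A key cell is conclusive with probability $Y$. A conclusive cell violates Eq.(3) with probability at most $Q_3+nq$. Given their respective cases, the events ① and ② each have probability $\frac32Q^2(1-Q)$, event ③ has probability at most $1-(1-Q)^3+nq$, and event ④ has probability $3Q^2(1-Q)$. So the mean penalty per cell for each agent is at most $\Gamma+\frac43nq$.

For a small constant $\xi>0$, choose

$$p=\mu=\nu=\xi,\quad q=\xi/n,\quad\tau=\Gamma+3\xi,\quad\delta=Q_3+3\xi,\quad m=\lfloor(Y-2\xi)N\rfloor,\quad t=\lceil\xi N\rceil .$$

Take the smallest $z$ and the largest $\ell$ allowed by Theorem 1. Then $B=19n^2/\xi^2$. Applying Bernstein's inequality to the penalties and Hoeffding's inequality to the other counts bounds the abort probability by

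$$ne^{-\xi^2N/(3B)}+e^{-2\xi^2N}+e^{-2\xi^2m}+e^{-2\xi^2t}.$$

For $c$ large enough in terms of $\xi$, this is at most $\varepsilon$, which also gives $e^{-2t\nu^2}\le\varepsilon$. Moreover $W/N=\Gamma+O(\xi)$ and $\log(1/\varepsilon)\le\xi N$. Hence $\ell/(3N)\to\eta(Q)$ as $\xi\to0$, uniformly in $n$ and $\varepsilon$. ∎

For $Q=1\%$, $3\%$ and $5\%$, Eq.(14) gives about $0.41$, $0.23$ and $0.08$.

### 2.2 Upper bounds for published orders and uniform shuffles

In this subsection the channels are noiseless, and the symbols are independent of the parameters of Sect.2.1. Consider any protocol which is $\varepsilon/2$-secret, is $\varepsilon/2$-correct, and aborts with probability at most $\varepsilon/2$ in an honest run. Let Alice output a fresh uniform key if she aborts.

Let $V$ be the joint system of all agents and $V_{-u}$ that of all agents except Bob$_u$, both including the transcript $C$. Fano's inequality gives $H(K_A|V)\le\varepsilon\ell+1$. States at trace distance $\varepsilon$ have conditional entropies of $K_A$ differing by at most $2\varepsilon\ell+2$ [24]. Therefore

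$$\ell_\varepsilon:=(1-3\varepsilon)\ell-3\le H(K_A|V_{-u})-H(K_A|V)\quad\text{for every }u. \tag{15}$$

**A. Published orders**

Here the topology and Alice's operations are arbitrary, and the agents may use all classical operations. The transcript so far determines who sends how many qubits to whom. A discarded qubit counts as measured.

***Theorem 3.*** *(a) Suppose that at most $M$ qubits are sent out by Alice or prepared by the agents. Suppose also that the final transcript determines the route of every qubit, including who prepared it and who measured it. Then $\ell_\varepsilon\le M/n$.*

*(b) Suppose that Alice sends out $M$ qubits, and that the agents only forward qubits, replace measured qubits in place, and apply reorderings which are eventually published. Even if they keep secret which qubits they measured, $\ell_\varepsilon\le(2M/n)\log(2en)$.*

***Proof.*** (i) Define a record $\Omega$ with one entry for each qubit leaving Alice and one for each qubit reaching her. An outgoing entry names the agent who measures the qubit and gives his result. An incoming entry names the agent who prepared the qubit and gives its bit. The entries of Alice's qubits which return unmeasured are blank. In both (a) and (b), $(C,\Omega)$ determines how the blank outgoing and incoming entries are matched.

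The agents act deterministically, given their random tapes, Alice's messages and their results on her qubits. So the probability of a consistent value of $(V,K_A)$ is the probability of the tapes times a Born probability. The latter is computed from Alice's operations with the recorded outcomes, the projections and input bits listed in $\Omega$, and the matching. It depends only on $(K_A,C,\Omega)$. Thus $K_A$ is independent of $V$ given $(C,\Omega)$, and Eq.(15) implies

$$n\ell_\varepsilon\le\sum_uH(\Omega|V_{-u}). \tag{16}$$

(ii) In (a), $V_{-u}$ determines all of $\Omega$ except the bits in the entries naming Bob$_u$. So $H(\Omega|V_{-u})$ is at most the mean number of these entries. There are at most $M$ nonblank entries, which proves (a).

(iii) In (b), each of the $M$ places follows a public path. Its two entries name the first and the last agent who replaced the qubit there. If an entry does not name Bob$_u$, then this fact and $V_{-u}$ determine it. So an entry which names Bob$_u$ with probability $p_u$ contributes at most $h(p_u)+p_u\le p_u\log(2e/p_u)$ to $H(\Omega|V_{-u})$. The last function is concave and increasing on $[0,1]$, and $\sum_up_u\le1$. Hence each of the $2M$ entries contributes at most $\log(2en)$ to the sum in Eq.(16). ∎

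Part (a) covers both protocols of Ref.[11], and any multiparty extension which publishes the same information.

**B. Uniform shuffles**

Keeping the orders secret is not sufficient. Let Alice send $M$ particles of dimension $d$ once around the ring, in any state, possibly entangled with her memory. Each agent applies an independent uniformly random permutation of all $M$ particles and nothing else.

In the subsequent public discussion Alice may do anything. Each agent only answers at most $t\le M/2$ questions, determined by the transcript so far, about where one position went or came from. The attack below keeps random choices in superposition, an idea from the attacks on bit commitment [23].

***Theorem 4.*** *For $n\ge3$, every such protocol satisfies*

$$\ell_\varepsilon\le2M\,h(t/M)+4t\log d+4\sqrt M. \tag{17}$$

*In particular, $\ell/(M\log d)\to0$ if $M\to\infty$, $t/M\to0$ and $\varepsilon\le1/4$.*

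***Proof.*** (i) Let every agent except Bob$_2$ keep his permutation in uniform superposition in a register $R_j$, measuring only the answers he is asked for. This does not change the joint distribution of the transcript and the key, so it cannot be detected. For the analysis, purify the choice of Bob$_2$ in the same way. Measuring all registers at the end reproduces an honest run, so Eq.(15) still holds.

Let Alice keep all her ancillas in her system $S$. For each transcript, the state of $SR_1\cdots R_n$ is then pure. Write $R_{-2}$ for the coalition's registers. Data processing and purity give

$$\ell_\varepsilon\le I(S;R_2|R_{-2}C)=I(S;R_2|C). \tag{18}$$

(ii) Let $\mathcal T$ be the channel which applies a uniformly random permutation. Let $\mathcal T_\alpha$ be the same channel conditioned on a set $\alpha$ of $t'\le t$ known input-output pairs. In the completely positive order,

$$\mathcal T_\alpha\le\Lambda\mathcal T,\qquad\Lambda=2^{Mh(t/M)}d^{2t}. \tag{19}$$

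To prove this, let $J=\mathbb E_\pi|U_\pi\rangle\!\rangle\langle\!\langle U_\pi|$ be the Choi operator of a uniform permutation of $t'$ particles, and let $J^{-1}$ be its inverse on its support. By group invariance, $\langle\!\langle U_\pi|J^{-1}|U_\pi\rangle\!\rangle$ does not depend on $\pi$. It therefore equals its average, which is $\operatorname{rank}J\le d^{2t'}$. Hence $|I\rangle\!\rangle\langle\!\langle I|\le d^{2t'}J$.

It follows that $\mathcal T_\alpha\le d^{2t'}\mathcal T'$, where $\mathcal T'$ averages over the permutations sending the $t'$ inputs to the $t'$ outputs in any order. These form a fraction $\binom M{t'}^{-1}$ of all permutations, so $\mathcal T'\le\binom M{t'}\mathcal T$. This proves Eq.(19).

(iii) The agents' measurements commute with Alice's operations. Let $\rho^{\boldsymbol\alpha}_{SR_2}$ be the state conditioned on all their answers $\boldsymbol\alpha$, before Alice acts. Apply Eq.(19) to Bob$_1$ and Bob$_3$, and note that permutations applied after $\mathcal T$ have no effect. Then $\rho^{\boldsymbol\alpha}_{SR_2}$ is at most $\Lambda^2$ times the state obtained by applying $\mathcal T$, the controlled permutation of Bob$_2$, and $\mathcal T$ again.

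Decompose the space of the particles as $\bigoplus_\lambda\mathcal V_\lambda\otimes\mathcal M_\lambda$, where the $\mathcal V_\lambda$ are inequivalent irreducible representations of the symmetric group. By Schur's lemma, $\mathcal T$ removes the coherence between different $\lambda$ and replaces the state of $\mathcal V_\lambda$ by the maximally mixed one. Within each block, $R_2$ interacts only with $\mathcal V_\lambda$.

The resulting state is therefore $\sum_\lambda\sigma_\lambda\otimes\omega_\lambda^{\boldsymbol\alpha}$. Here the $\omega^{\boldsymbol\alpha}_\lambda$ are states of $R_2$, and $\sigma=\sum_\lambda\sigma_\lambda$ is Alice's initial state after $\mathcal T$, which does not depend on $\boldsymbol\alpha$. The number of values of $\lambda$ is at most the number of partitions of $M$, which is at most $e^{\pi\sqrt{2M/3}}\le2^{4\sqrt M}$. With $\omega^{\boldsymbol\alpha}$ the uniform average of the $\omega^{\boldsymbol\alpha}_\lambda$, we obtain

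$$\rho^{\boldsymbol\alpha}_{SR_2}\le\Lambda^22^{4\sqrt M}\,\sigma\otimes\omega^{\boldsymbol\alpha}. \tag{20}$$

(iv) For a transcript $c$, let $A_c$ be the product of Alice's Kraus operators. Let $P_c$ be the probability that independent uniform permutations agree with its answers $\boldsymbol\alpha(c)$. By Eq.(20), the final state of $CSR_2$ is at most $\Lambda^22^{4\sqrt M}$ times

$$\sum_cP_c\,|c\rangle\langle c|\otimes A_c\sigma A_c^\dagger\otimes\omega^{\boldsymbol\alpha(c)} .$$

This operator has trace 1, because it describes the same discussion when Alice starts from $\sigma$, independently of the permutations. It is a product state for each $c$. So the relative entropy of the final state to it is at least $I(S;R_2|C)$. By the operator inequality, this relative entropy is at most $2\log\Lambda+4\sqrt M$. Eq.(18) now gives Eq.(17). ∎

## 3 Discussion and conclusion

The assumption that every particle is a qubit is essential. If a Trojan horse gives the adversary a third level, such as another wavelength or an empty time slot, then three orthogonal probes reveal the permutation. Agents who cannot measure cannot test for this, so their devices must guarantee it. In particular, Theorem 1 does not cover lossy optical channels.

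The rate $Q$ refers to the whole ring, so a longer ring needs better links. Dishonest agents can force an abort or supply false shares at reconstruction. The random code in Step 7 is not claimed to be efficiently decodable, but the secrecy bound holds for any code with a syndrome of the same length.

Table 2 compares the proposed protocol with the closest ones.

Table 2  Comparison of SQSS protocols based on single particles

| Protocol | Agents | Particles | Operations of the agents | Efficiency | Security analysis |
|---|---|---|---|---|---|
| Ref.[11], first | 2 | Qubits | Measure, prepare | Below 0.14 | Particular attacks |
| Ref.[11], second | 2 | Qubits | Prepare, reorder | At most 1/3 | Particular attacks |
| Ref.[15] | $n$ | Multilevel | Reorder | 1 (claimed) | Particular attacks |
| Ref.[16], mediated | $n$ | Qubits | Measure, reorder | Below 1/4 | Particular attacks |
| This paper | $n$ | Qubits | Reorder within three qubits | Approaches 0.528 | Composable, coherent attacks, $n-1$ colluders |

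The entry for Ref.[15] is taken from its abstract, and we have not checked that this protocol meets every hypothesis of Theorem 4. The theorem does show that uniform shuffles with a vanishing fraction of disclosed positions cannot securely give any constant efficiency, whatever the dimension of the particles.

An abelian group of permutations of $M$ objects has order at most $3^{M/3}$ [25]. Hence $(\log3)/3$ is optimal whenever the key is extracted from a product of commuting permutations. Whether some other SQSS protocol exceeds it for large $n$ remains open.

In summary, classical agents who only permute cells of three qubits can share a composably secure key at asymptotically $0.528$ bits per qubit, however many they are. The dealer needs only the four single-qubit states of Ref.[11], single-qubit measurements and no quantum memory. For every $n\ge2$, this efficiency exceeds the limit $1/n$ of all SQSS protocols that publish the routes of their qubits.
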